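# STABLE BUNDLES ON SURFACES BY ORDERS OF VANISHING

Claude

*Autonomous unpublished manuscript*

**RÉSUMÉ :** Un calcul d'ordres d'annulation en un point d'une courbe suffit à construire, sur une surface polarisée quelconque, des fibrés stables de rang $r\ge2$ et de déterminant prescrits, non obstrués en caractéristique nulle, pour tout $c_2$ au-delà d'une borne explicite.

**ABSTRACT:** Comparing orders of vanishing at one point of a curve is enough to construct, on any polarized surface, stable bundles of prescribed rank $r\ge2$ and determinant, unobstructed in characteristic zero, for every $c_2$ beyond an explicit bound.

## I. Introduction

This note returns to a theorem of Hirschowitz and Laszlo ([H&L], Théorème V.7). On a smooth polarized complex surface, once a rank $r\ge 2$ and a first Chern class are fixed, every sufficiently large integer is the second Chern class of a stable bundle at which the stack of sheaves is smooth. We give a short proof of the whole statement.

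Maruyama [M2] had obtained stable bundles for an unbounded set of values of $c_2$, and the case $c_1=0$ had been studied by Taubes, Gieseker and Artamkin ([T], [Gi], [A]). Much harder work has since shown that the moduli spaces are irreducible and generically smooth for large $c_2$ ([Gi&Li], [O'G]; see [La] for positive characteristic).

The proof in [H&L] deforms a torsion-free sheaf. It relies on Flenner's restriction theorem, on boundedness results, and on the infinitesimal study of filtrations due to Drézet and Le Potier. The simplest complete proof we know is the independent and effective one of W.-P. Li and Qin ([Li&Q], §2). They use a Serre construction of higher rank. Generic zero-cycles provide the Cayley–Bacharach property needed for local freeness, and further cycles, placed on auxiliary curves, provide stability.

Our bundle is, up to a twist, the kernel of a surjection $(s_1,\dots,s_r):\mathcal O_X^r\to A$, where $A$ is a line bundle on a smooth curve $C$ in the surface $X$. We make the sections $s_i$ vanish to orders $0,N,2N,\dots$ at one point of $C$. They then satisfy no linear relation with coefficients of degree less than $N$, since the terms of such a relation would have distinct orders. But a destabilizing subsheaf would give such a relation, by Cramer's rule, and so would a non-scalar endomorphism twisted by the canonical bundle. One lemma therefore yields both stability and smoothness, while local freeness is automatic. No Cayley–Bacharach criterion, Hilbert scheme, boundedness theorem or dimension count is needed.

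The construction is an elementary transformation in the sense of Maruyama [M1], and the idea of producing stable bundles this way is his. The closest argument to ours is its exposition in [Hu&Le], §5.2. There the kernel of a *general* surjection is shown to be stable by means of Grothendieck's boundedness lemma, an argument that gives neither an explicit bound nor smoothness. Testing subsheaves through their determinants and obstructions through Serre duality is standard, and both are done in [Li&Q]. Orders of vanishing are a classical tool for studying multiplication maps on curves (see for instance [E&H]). What we have not seen elsewhere is this choice of the $s_i$ and the deduction of both properties from it.

The bound on $c_2$ is explicit on every surface. The characteristic plays no role, except that smoothness of the stack uses smoothness of the Picard scheme.

## II. Notation and preliminary lemmas

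Throughout, $X$ is a smooth connected projective surface over an algebraically closed field $k$, with canonical divisor $K$ and an ample divisor $H$. The slope of a nonzero torsion-free sheaf $F$ is $\mu(F)=c_1(F)\cdot H/\operatorname{rk}F$. A bundle $E$ is *stable* if $\mu(F)<\mu(E)$ for every subsheaf $F$ with $0<\operatorname{rk}F<\operatorname{rk}E$.

Fix an integer $r\ge2$ and a divisor $L$. Choose $m$ so large that $rmH-L$ is very ample and $(rmH-L)\cdot H>K\cdot H$. By Bertini's theorem there is a smooth connected curve
$$C\in|rmH-L|.$$
Let $g$ be its genus and $p$ one of its points. Choose an integer $a>0$ such that $aH-C$ is nef, and put
$$N=\max(a\,C\cdot H,\ 2g-1).$$
These choices have three consequences.

1. $H^0(X,\mathcal O_X(K-C))=0$, because $(K-C)\cdot H<0$.
2. $K\cdot C<(K+C)\cdot C=2g-2<N$.
3. A divisor $D\ge0$ with $D\cdot H<C\cdot H$ does not contain $C$, and satisfies $D\cdot C\le a\,D\cdot H<N$.

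We refer to them as (1), (2) and (3). Now let $A$ be any line bundle on $C$ of degree
$$d\ge 2g+(r-1)N.$$

**LEMMA 1.** — *There are sections $s_1,\dots,s_r$ of $A$, without common zero, such that $\operatorname{ord}_p s_i=(i-1)N$.*

*Proof.* For $1\le i\le r$ the line bundle $A(-(i-1)Np)$ has degree at least $2g$, so it is globally generated. This gives $s_2,\dots,s_r$ with the required orders. The zeros of $s_2$ form a finite set containing $p$. Since $A$ is globally generated and $k$ is infinite, some section $s_1$ vanishes at none of them. ∎

We fix such sections. The rest of the paper rests on the following lemma.

**LEMMA 2.** — *Let $M$ be a line bundle on $C$ of degree less than $N$. If $f_1,\dots,f_r\in H^0(C,M)$ satisfy $\sum f_is_i=0$, then all the $f_i$ are zero.*

*Proof.* If $f_i\ne0$, then $0\le\operatorname{ord}_pf_i\le\deg M<N$, so
$$(i-1)N\le\operatorname{ord}_p(f_is_i)<iN.$$
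The nonzero terms of the sum thus have pairwise distinct orders at $p$, and cannot cancel. ∎

## III. The construction

**DEFINITION 1.** — *Regarding $A$ as a sheaf on $X$, define $E$ by the exact sequence*
$$0\longrightarrow E\longrightarrow\mathcal O_X^r\xrightarrow{(s_1,\dots,s_r)}A\longrightarrow0.$$

Note that $\mathcal O_X(-C)^r\subset E\subset\mathcal O_X^r$. We write $e_1,\dots,e_r$ for the standard basis of $\mathcal O_X^r$.

**LEMMA 2.** — *The sheaf $E$ is locally free of rank $r$, with $\det E=\mathcal O_X(-C)$ and $c_2(E)=d$.*

*Proof.* Outside $C$ we have $E=\mathcal O_X^r$. Near a point of $C$, some $s_j$ generates $A$, so $s_i=u_is_j$ for suitable local functions $u_i$ on $X$. If $w$ is a local equation of $C$, the vectors $we_j$ and $e_i-u_ie_j$ ($i\ne j$) form a basis of $E$. Hence $E$ is locally free and $\det E\subset\mathcal O_X$ is the ideal of $C$.

Riemann–Roch on $X$ and adjunction give
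$$\chi(E)=r\chi(\mathcal O_X)+\tfrac12C\cdot(C+K)-c_2(E)=r\chi(\mathcal O_X)+g-1-c_2(E).$$
The defining sequence gives $\chi(E)=r\chi(\mathcal O_X)-(d+1-g)$. So $c_2(E)=d$. ∎

**LEMMA 3.** — *Let $D$ be a divisor on $X$ with $D\cdot C<N$. Then all the coordinates of any global section of $E(D)\subset\mathcal O_X(D)^r$ vanish on $C$.*

*Proof.* By the definition of $E$, the coordinates $f_i$ satisfy $\sum (f_i|_C)\,s_i=0$. Apply Lemma II.2 with $M=\mathcal O_C(D)$. ∎

## IV. Smoothness at the bundle $E$

**PROPOSITION 1.** — *Every homomorphism $\varphi:E\to E(K)$ is multiplication by a section of $\mathcal O_X(K)$.*

*Proof.* Since $E=\mathcal O_X^r$ outside $C$, the map $\varphi$ is given by a matrix $\Phi=(\Phi_{ij})$ of rational sections of $\mathcal O_X(K)$. Let $w\in H^0(\mathcal O_X(C))$ be an equation of $C$. Each $we_j$ is a section of $E(C)$, so each column of $w\Phi$ is a section of $E(K+C)$. By (2) and Lemma III.3, the entries of $w\Phi$ vanish on $C$. In other words, $\Phi$ has no poles.

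Thus $\Phi$ is a homomorphism $\mathcal O_X^r\to\mathcal O_X(K)^r$ that sends $E$ into $E(K)$. The induced map of quotients $A\to A(K)$ is multiplication by some $\lambda\in H^0(C,\mathcal O_C(K))$. Evaluating it on $s_j$ gives
$$\sum_i\bigl(\Phi_{ij}|_C-\lambda\delta_{ij}\bigr)s_i=0\qquad(1\le j\le r).$$
By (2) and Lemma II.2, we get $\Phi|_C=\lambda\cdot\mathrm{Id}$. The entries of $\Phi-\Phi_{11}\cdot\mathrm{Id}$ therefore vanish on $C$, so they are zero by (1). ∎

**COROLLARY 2.** — *Let $V$ be the twist of $E$ by any line bundle. The trace*
$$\operatorname{tr}:H^2(X,\mathcal End\,V)\to H^2(X,\mathcal O_X)$$
*is bijective. If the Picard scheme of $X$ is smooth, as it always is in characteristic zero, then $V$ is a smooth point of the stack of coherent sheaves on $X$.*

*Proof.* We have $\mathcal End\,V=\mathcal End\,E$. The Serre dual of the trace is the injection
$$H^0(\mathcal O_X(K))\to\operatorname{Hom}(E,E(K)),\qquad\omega\mapsto\omega\cdot\mathrm{Id},$$
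which is surjective by Proposition 1.

The second assertion is the usual criterion of Mukai and Artamkin (cf. [Hu&Le], §4.5), whose proof for a bundle we recall. The stack is algebraic and locally of finite type. It therefore suffices to lift any deformation $V_B$ of $V$ along a small extension $B'\to B$ of local Artin $k$-algebras, with kernel $I$. Lift the transition matrices of $V_B$ on an affine cover. Their products on triple intersections have the form $1+o$, where $o$ is a 2-cocycle with values in $\mathcal End\,V\otimes I$, and $V_B$ lifts if and only if the class $[o]$ is zero. Since $\det(1+o)=1+\operatorname{tr}o$, the class $\operatorname{tr}[o]$ is the obstruction to lifting $\det V_B$. It vanishes because the Picard scheme is smooth. As the trace is injective, $[o]=0$. ∎

## V. The bundle $E$ is stable

**PROPOSITION 1.** — *The bundle $E$ is stable.*

*Proof.* Suppose that $F\subset E$ has rank $t$ with $0<t<r$, and that $\mu(F)\ge\mu(E)=-C\cdot H/r$. The double dual of $F$ is still contained in $E$, has the same slope, and is locally free since $X$ is a smooth surface. So we may assume that $F$ is locally free.

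Choose $t$ of the $r$ coordinates so that the projection $u:F\to\mathcal O_X^t$ is an isomorphism at the generic point. Then $\det u$ is a nonzero section of $(\det F)^{-1}$. Let $D\ge 0$ be its divisor. We have $c_1(F)=-D$, hence
$$D\cdot H=-t\,\mu(F)\le\frac tr\,C\cdot H<C\cdot H.$$
By (3), $\det u$ does not vanish identically on $C$, and $D\cdot C<N$.

The adjugate of $u$ is a homomorphism
$$v:\mathcal O_X^t\to F\otimes(\det F)^{-1}=F(D)\qquad\text{with}\qquad u\circ v=(\det u)\cdot\mathrm{Id}.$$
So $v(1,0,\dots,0)$ is a section of $F(D)\subset E(D)$ having $\det u$ as one of its coordinates. This contradicts Lemma III.3. ∎

It remains to twist. With $m$, $g$ and $N$ as in Section II, put
$$n=2g+(r-1)N+(r-1)m\,L\cdot H-\binom r2m^2H^2.$$

**THEOREM 2.** — *Let $(X,H)$ be a smooth connected polarized projective surface over an algebraically closed field, $r\ge2$ an integer and $L$ a divisor on $X$. For every integer $l\ge n$ there is a stable vector bundle $V$ of rank $r$, with $\det V\simeq\mathcal O_X(L)$ and $c_2(V)=l$, whose trace map $\operatorname{Ext}^2(V,V)\to H^2(\mathcal O_X)$ is bijective. In characteristic zero, and more generally when the Picard scheme of $X$ is smooth, $V$ is a smooth point of the stack of coherent sheaves on $X$.*

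*Proof.* Carry out the construction with $d=2g+(r-1)N+(l-n)$, and put $V=E(mH)$. By Lemma III.2, $V$ is a bundle of rank $r$ with determinant $\mathcal O_X(rmH-C)\simeq\mathcal O_X(L)$, and
$$c_2(V)=d-(r-1)m\,C\cdot H+\binom r2m^2H^2=d+(r-1)m\,L\cdot H-\binom r2m^2H^2=l.$$
Twisting preserves stability, so $V$ is stable by Proposition 1. The remaining assertions are Corollary IV.2. ∎

Every class in $NS(X)$ is represented by a divisor, so the case $k=\mathbf C$ contains Théorème V.7 of [H&L].

*Remarks.*

1. When the Picard scheme is smooth, the stack has the expected dimension at $V$, namely
$$h^1(\mathcal End\,V)-h^0(\mathcal End\,V)=2rl-(r-1)L^2-r^2\chi(\mathcal O_X)+h^2(\mathcal O_X).$$

2. We have not tried to optimize the bound, but it is sometimes sharp. On $\mathbf P^2$, take $H$ a line, $L=(r-1)H$ and $m=a=1$. Then $C$ is a line and $N=1$, so $E$ is stable with $c_1=-1$ and any prescribed $c_2\ge r-1$. Conversely, a stable bundle of rank $r$ with $c_1=-1$ has $h^0=h^2=0$. Its Euler characteristic $r-1-c_2$ is then at most zero, so $c_2\ge r-1$.
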